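# Domination in Nowhere-Dense Classes Without Quasi-Wideness

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dawar and Kreutzer proved that the distance-$d$ dominating-set problem is fixed-parameter tractable on every nowhere-dense class of graphs. We give a short proof that starts from the definition of nowhere denseness and relies on no other result. It uses breadth-first search trees and one greedy construction. Uniform quasi-wideness, Ramsey's theorem and distance profiles are not needed. The running time obtained is linear in the size of the graph, with an explicit dependence on the parameters.

## 1 Introduction

In the *distance-$d$ dominating-set problem*, the input is a graph $G$ with integers $k$ and $d$, and the task is to place $k$ centres so that each vertex is within distance $d$ of one of them. The problem is $W[2]$-hard on general graphs, even for $d=1$. Dawar and Kreutzer [4] showed that it is fixed-parameter tractable, with parameter $k+d$, on every *nowhere-dense* class. This remains true when only a prescribed set $W$ of vertices has to be dominated. Our purpose is to give a simpler proof of that theorem.

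The original proof rests on the fact, due to Nešetřil and Ossona de Mendez [10], that nowhere-dense classes are *uniformly quasi-wide*. An algorithmic form of this fact, obtained by repeated use of Ramsey's theorem, serves to discard vertices of $W$ until exhaustive search becomes possible. The theorem also follows from the later, and much harder, result of Grohe, Kreutzer and Siebertz on first-order model checking [7].

The simplest earlier proof that we know of follows Fabiański, Pilipczuk, Siebertz and Toruńczyk [5]. It has three parts.

1. Nowhere-dense classes are uniformly quasi-wide. The proof of this was reworked by Pilipczuk, Siebertz and Toruńczyk [11] and recently simplified by Filtser, Le, Mählmann, Pilipczuk and Pilipczuk [6]. The version in [6] enlarges the radius of a scattered set in rounds, deleting vertices as it goes, and draws on an extremal theorem of Alon, Krivelevich and Sudakov.
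2. Uniform quasi-wideness bounds the length of certain sequences called *semi-ladders*. This is shown by comparing the distance profiles of vertices on the deleted set [5].
3. A bound on semi-ladders limits the running time of a search that alternates between proposing centres and finding a vertex they miss [5].

Recent work has extended the third part [2, 3], while the bound on semi-ladders is still taken from the first two.

We replace the first two parts by one direct argument. Call $v$ a *hub* of a set $A$ if $v$ reaches all of $A$ along shortest paths that have the same small length and share only $v$. A large set cannot have many hubs, since they would span a subdivided clique. In a semi-ladder, however, we can always gain a new hub by passing to a subset, and no hub is lost in doing so. Hence semi-ladders are short. No vertex is ever deleted, and there is no induction on the radius.

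Several ingredients come from earlier work. The search in Section 4 is the branching form of the algorithm of [5]. Such a search was given for semi-ladder-free set systems by Guillemot [8], who adapted it from Langerman and Morin [9], and a randomised version is used for clustering by Abbasi et al. [1]. The closest precedent for Section 3 is Sokołowski's study of semi-ladders in planar graphs [12]. It begins by extracting two stars of shortest paths from a semi-ladder and then continues topologically. Greedy routing of a subdivided clique is a standard device. Our contribution is to observe that the extraction can be repeated with a new centre each time, and that this alone settles the nowhere-dense case.

Section 2 fixes the terminology. Section 3 bounds semi-ladders, and Section 4 deduces the theorem. Section 5 treats two variants of the problem.

## 2 Preliminaries

Graphs are finite, simple and undirected, and $\|G\|$ is the number of vertices plus the number of edges of $G$. All distances are measured in $G$, and $N_d(v) := \{u : \mathrm{dist}(u,v) \le d\}$. A set $X$ *$d$-dominates* $W$ if $W \subseteq \bigcup_{x \in X} N_d(x)$.

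We write $K_h \preceq_d G$ if $G$ has $h$ disjoint connected subgraphs of radius at most $d$, every two of which are joined by an edge.

**2.1 Definition** (nowhere-dense classes). *A class $\mathcal C$ is* nowhere dense *if for each $d$ there is an integer $h(d) \ge 2$ such that no $G \in \mathcal C$ satisfies $K_{h(d)} \preceq_d G$.*

In [4] the subgraphs are only required to lie within $d$-neighbourhoods of $G$. A class that is nowhere dense in that sense clearly satisfies Definition 2.1. We need just one consequence of the definition.

**2.2 Definition** (sparse graphs). *Let $d \ge 1$ and $h \ge 2$. A graph is* $(d,h)$-sparse *if it contains no subdivision of $K_h$ in which every edge is replaced by a path of length at most $2d$.*

Given such a subdivision, we can cut each path in the middle and assign each half to its end vertex, which shows that $K_h \preceq_d G$. So every graph in a nowhere-dense class is $(d,h(d))$-sparse.

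**2.3 Definition** (semi-ladders). *A* $d$-semi-ladder *of length $n$ is a sequence $(x_1,w_1),\dots,(x_n,w_n)$ of pairs of vertices such that, for every $j$,*
$$w_1,\dots,w_{j-1} \in N_d(x_j) \qquad\text{and}\qquad w_j \notin N_d(x_j).$$

The vertices $w_1,\dots,w_n$ of a semi-ladder are necessarily distinct.

## 3 Hubs and Semi-Ladders

Throughout this section, fix a graph $G$ and integers $d \ge 1$ and $h \ge 2$.

**3.1 Definition** (hubs). *A vertex $v$ is a* hub *of a non-empty set $A \subseteq V(G)$ if*

1. *all vertices of $A$ are at the same distance from $v$, and this distance is between $1$ and $d$; and*
2. *one can choose a shortest path from $v$ to each vertex of $A$ so that any two of these paths share only $v$.*

We call the chosen paths the *legs* of $v$. A hub of $A$ is also a hub of every non-empty subset of $A$.

The first lemma is the only place where sparseness is used.

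**3.2 Lemma.** *If $G$ is $(d,h)$-sparse, then every set $A$ of at least $2dh^2$ vertices has fewer than $h$ hubs.*

*Proof.* Suppose that $v_1,\dots,v_h$ are distinct hubs of $A$. We join them by paths of length at most $2d$, one pair at a time. When the pair $v_i,v_j$ is reached, let $U$ consist of the $h$ hubs and the inner vertices of the paths built so far. Then
$$|U| \le h + (2d-1)\binom h2 < dh^2 .$$
The legs of $v_i$ share only $v_i$, so at most $|U|$ of them meet $U \setminus \{v_i\}$. Likewise, at most $|U|$ legs of $v_j$ meet $U \setminus \{v_j\}$. Since $|A| > 2|U|$, there is an $a \in A$ for which the legs from $v_i$ and $v_j$ to $a$ are not among these. The union of the two legs contains a path from $v_i$ to $v_j$ of length at most $2d$ with no inner vertex in $U$. We add this path.

When all pairs have been joined, we have a subdivision of the kind excluded by Definition 2.2. □

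The second lemma produces hubs, and holds in every graph.

**3.3 Lemma.** *Let $m \ge 2$, let $x \in V(G)$ and let $A \subseteq N_d(x)$ with $|A| > m^d$. Then there are a set $B \subseteq A$ of size $m$ and a hub $v$ of $B$ such that $\mathrm{dist}(x,v) + \mathrm{dist}(v,b) \le d$ for all $b \in B$.*

*Proof.* By the binomial theorem, $\sum_{e=0}^d (m-1)^e \le m^d$. So for some $e \le d$, more than $(m-1)^e$ vertices of $A$ are at distance exactly $e$ from $x$. In a breadth-first search tree rooted at $x$, keep only the paths from $x$ to these vertices. The resulting tree has more than $(m-1)^e$ leaves, all at depth $e$, so some vertex $v$ has at least $m$ children in it.

Form $B$ by taking one leaf from each of the subtrees rooted at $m$ of these children. The tree paths from $v$ to $B$ are shortest paths, share only $v$, and all have length $e - \mathrm{dist}(x,v) \ge 1$. □

We now combine the two lemmas.

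**3.4 Lemma.** *If $G$ is $(d,h)$-sparse, then every $d$-semi-ladder in $G$ has length less than*
$$L(d,h) := (2dh^2)^{(d+1)^h}.$$

*Proof.* For $0 \le t \le h$, put $m_t := (2dh^2)^{(d+1)^{h-t}}$. Then $m_0 = L(d,h)$ and $m_h = 2dh^2$, and for $t<h$ we have $m_t = m_{t+1}^{d+1} \ge m_{t+1}^d + 2$.

Suppose that there is a $d$-semi-ladder $(x_1,w_1),\dots,(x_{m_0},w_{m_0})$, and let $A_0 := \{w_1,\dots,w_{m_0}\}$. We construct sets $A_0 \supseteq A_1 \supseteq \dots \supseteq A_h$ such that $A_t$ has size $m_t$ and has at least $t$ hubs. The set $A_h$ then contradicts Lemma 3.2.

Given $A_t$ with $t<h$, let $w_j$ be its element of largest index. The set $A_t \setminus \{w_j\}$ lies in $N_d(x_j)$ and has more than $m_{t+1}^d$ elements. Lemma 3.3 gives a subset $A_{t+1}$ of it, of size $m_{t+1}$, with a hub $v$ such that for all $b \in A_{t+1}$,
$$\mathrm{dist}(x_j,v) + \mathrm{dist}(v,b) \;\le\; d \;<\; \mathrm{dist}(x_j,w_j) \;\le\; \mathrm{dist}(x_j,v) + \mathrm{dist}(v,w_j).$$
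Thus $w_j$ is farther from $v$ than $b$ is. Both belong to $A_t$, so $v$ is not a hub of $A_t$. Every hub of $A_t$ is a hub of $A_{t+1}$, and $v$ is an additional one. Hence $A_{t+1}$ has at least $t+1$ hubs. □

## 4 Distance-$d$ Dominating Set

Fix a graph $G$, a set $W \subseteq V(G)$ and integers $k,d \ge 1$. The following procedure maintains a set $C_i \subseteq V(G)$ of candidates for the $i$-th centre.

> **Search**$(C_1,\dots,C_k)$
>
> 1. If some $C_i$ is empty, fail. Otherwise choose any $x_1 \in C_1,\dots,x_k \in C_k$.
> 2. If $\{x_1,\dots,x_k\}$ $d$-dominates $W$, return this set.
> 3. Choose a vertex $w \in W$ that it does not $d$-dominate. For each $i = 1,\dots,k$, call Search with $C_i$ replaced by $C_i \cap N_d(w)$ and the other sets unchanged. If one of the calls returns a set, return it. Otherwise fail.

**4.1 Lemma.** *Search returns a set that $d$-dominates $W$ if, and only if, there are $y_1 \in C_1,\dots,y_k \in C_k$ such that $\{y_1,\dots,y_k\}$ $d$-dominates $W$. If all $d$-semi-ladders in $G$ have length less than $L$, it runs in time $\mathcal O((k+1)^{kL} \cdot \|G\|)$.*

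*Proof.* Follow one branch of the recursion and fix $i$. Each time the branch shrinks $C_i$, record the current pair $(x_i,w)$. By the choice of $w$, we have $w \notin N_d(x_i)$. For every earlier recorded pair $(x',w')$, we have $x_i \in C_i \subseteq N_d(w')$, that is, $w' \in N_d(x_i)$. So the recorded pairs form a $d$-semi-ladder.

Each $C_i$ is therefore shrunk at most $L-1$ times along a branch. The recursion has depth at most $k(L-1)$ and makes at most $(k+1)^{k(L-1)}$ calls. Each call takes time $\mathcal O(k\|G\|)$ using breadth-first search, which gives the stated bound. In particular the procedure always terminates, as we may take $L = |V(G)|+1$.

Any set returned consists of candidates and $d$-dominates $W$. Conversely, suppose that $y_1,\dots,y_k$ are as in the statement. The call does not fail in Step 1. If it reaches Step 3, then some $y_i$ lies in $N_d(w)$, so $y_1,\dots,y_k$ are still candidates in the $i$-th recursive call. By induction on the height of the recursion tree, that call returns a set. □

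The theorem of Dawar and Kreutzer follows.

**4.2 Theorem.** *For every nowhere-dense class $\mathcal C$, the following problem is fixed-parameter tractable.*

> DISTANCE-$d$-DOMINATING SET
> *Input:* A graph $G \in \mathcal C$, a set $W \subseteq V(G)$ and integers $k,d \ge 0$
> *Parameter:* $k+d$
> *Problem:* Is $W$ $d$-dominated by some set of $k$ vertices of $G$?

*For $k,d \ge 1$, it is solved in time $\mathcal O((k+1)^{kL} \cdot \|G\|)$, where $L = L(d,h(d))$.*

*Proof.* Reject if $|V(G)| < k$. Otherwise a smaller solution can be padded, so it suffices to look for one with at most $k$ vertices. If $k=0$ or $d=0$, one exists exactly when $|W| \le k$. In the remaining cases, run Search$(V(G),\dots,V(G))$. Since $G$ is $(d,h(d))$-sparse, Lemmas 3.4 and 4.1 give the result. □

Taking $W = V(G)$ gives the unannotated problem, and taking also $d=1$ gives the ordinary dominating-set problem. For fixed $\mathcal C$ and $d$, the running time is $2^{\mathcal O(k \log k)} \cdot \|G\|$, as in [5].

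**4.3 Remark** (computability). The algorithm does not need to know $\mathcal C$ or $h$, and its time bound is computable whenever $h$ is.

The standing assumption in [4] is phrased differently. There one has computable functions $s$ and $N$ with the following property. Any set of more than $N(d,m)$ vertices of $G \in \mathcal C$ contains $m$ vertices whose $d$-neighbourhoods in $G-S$ are pairwise disjoint, for some set $S$ of size less than $s(d)$.

This also gives a computable bound, because every $G \in \mathcal C$ is then $(d,h)$-sparse for $h := N(d,s(d)+1)+2$. Otherwise, apply the property to the $h$ branch vertices of the subdivision. The paths from one of the $s(d)+1$ selected vertices to the others are internally disjoint, and each must have an inner vertex in $S$. This contradicts $|S| < s(d)$.

## 5 Other Domination Problems

The analysis of Search does not depend on the initial candidate sets or on how the centres are chosen in Step 1. This yields the following two variants, both considered in [4].

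**5.1 Corollary.** *On every nowhere-dense class, with parameter $k+d$, it is fixed-parameter tractable to decide whether $W$ is $d$-dominated by a non-empty set $X$ of at most $k$ vertices that is required either*

1. *to lie in a given set $R$ of red vertices; or*
2. *to induce a connected subgraph.*

*Proof.* The cases $k=0$ and $d=0$ are trivial. For the first problem, run Search$(R,\dots,R)$.

For the second, change Step 1 so that it chooses $x_i \in C_i$ with $G[\{x_1,\dots,x_k\}]$ connected, and fails if there is no such choice. The proof of Lemma 4.1 applies as before, apart from the cost of this step.

To implement the step we enumerate trees, as in [4]. The set $\{x_1,\dots,x_k\}$ is connected exactly when there is a tree $T$ on $\{1,\dots,k\}$ with $\mathrm{dist}(x_i,x_j) \le 1$ for every edge $ij$ of $T$. For each $T$, choose a root and work upwards from the leaves. Let $D_i$ consist of the vertices of $C_i$ that are within distance $1$ of $D_j$ for every child $j$ of $i$. A choice compatible with $T$ exists exactly when the set at the root is non-empty, and it can then be read off from the root downwards. The step takes time $\mathcal O(k^k \|G\|)$. □

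## 6 Conclusion and Further Work

The tractability of distance-$d$ domination on nowhere-dense classes comes down to counting hubs. Sparseness limits the number of hubs of a large set, while a long semi-ladder keeps supplying new ones.

The short proof costs little in the bounds. For $K_h$-minor-free graphs with $h$ fixed, Sokołowski [12] bounds the length of $d$-semi-ladders by $d^{\mathcal O(d^{h-1})}$, using weak colouring numbers and uniform quasi-wideness. Lemma 3.4 gives $d^{\mathcal O(d^{h})}$, and assumes only that short subdivisions of $K_h$ are excluded. He also constructs $K_h$-minor-free graphs with semi-ladders of length $2^{d^{\Omega(h)}}$, so the doubly exponential form of $L(d,h)$ cannot be avoided.

It would be interesting to know whether hubs give an equally direct proof of the polynomial kernels known for this problem on nowhere-dense classes.
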